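\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Chat{\widehat{\mathbb{C}}}
\def\Zhat{\widehat{Z}}
\def\e{\varepsilon}
\def\g{\gamma}
\def\d{\delta}
\def\l{\lambda}
\def\E{\mathcal{E}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Elastic spines for crochet rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of D.~Thurston \cite{Thu20} recognizes hyperbolic postcritically finite rational maps by an elastic graph that becomes looser after it is pulled back sufficiently many times. He conjectured that for crochet maps, a class which contains all postcritically finite polynomials and Newton maps, a single pullback is enough. We prove this conjecture, including its orbigraph form for maps with postcritical points in the Julia set. Moreover, one graph serves for the conformal energies of all exponents $q>1$, with edge lengths depending on $q$. As a corollary, this property characterizes crochet maps among hyperbolic postcritically finite rational maps.
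\end{abstract}

\maketitle

\section{Introduction}

How can one certify, by a finite computation, that a branched covering $f$ of the sphere is a rational map in disguise? When the postcritical set $P$ is finite, W.~Thurston's theorem \cite{DH93} characterizes rational maps by the absence of an obstruction, and to apply it one has to rule out infinitely many multicurves. D.~Thurston \cite{Thu16,Thu20} found a criterion of the opposite kind, in which it is enough to exhibit one graph and one map.

An \emph{elastic spine} is a graph $G$ onto which $S^2\setminus P$ deformation retracts, with a positive length assigned to each edge. The preimage $G_n=f^{-n}(G)$ inherits lengths from $G$, and the retraction determines a homotopy class of maps $\phi^n:G_n\to G$. We write $\phi=\phi^1$. The \emph{embedding energy} of a piecewise linear map $\psi:G_n\to G$ is
\[ \Emb(\psi)=\esssup_{y\in G}\sum_{x\in\psi^{-1}(y)}|\psi'(x)|, \]
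and $\Emb[\phi^n]$ is the infimum of this quantity over the homotopy class. If it is less than $1$, then $G_n$ is thought of as being looser than $G$.

\begin{thm}[{\cite[Theorem 1]{Thu20}}]\label{thm:DT}
Let $f$ be a postcritically finite branched covering of $S^2$ such that every cycle in $P$ contains a critical point. Then $f$ is equivalent to a rational map if and only if $\Emb[\phi^n]<1$ for some elastic spine and some $n\geq1$.
\end{thm}

The number of edges of $G_n$ is exponential in $n$, so it matters whether the iterate is really needed. In general it is: in \cite[\S1.2]{Thu20} two rational maps are given for which no spine works with $n=1$. Both have Sierpi\'nski carpet Julia sets. At the other extreme from carpets lies the following class, introduced by Dudko, Hlushchanka, and Schleicher \cite{DHS22}.

\begin{definition}\label{def:crochet}
A postcritically finite rational map with nonempty Fatou set is a \emph{crochet map} if any two points of the Fatou set can be joined by a path that meets the Julia set in a countable set.
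\end{definition}

Postcritically finite polynomials, postcritically finite Newton maps, and critically fixed rational maps are all crochet; see \cite{DHS22}. If some postcritical points lie in the Julia set, then the loops of a spine around the periodic ones never become looser. In that case the right object is an \emph{orbigraph} spine, in which these loops are collapsed to cone points \cite[\S1.2]{Thu20}.

\begin{conj}[{D.~Thurston \cite[\S1.2]{Thu20}}]\label{conj:main}
Every crochet map has an elastic graph spine, or orbigraph spine, with $\Emb[\phi]<1$.
\end{conj}

For polynomials, a suitable spine can be built from the Hubbard tree \cite[\S8]{Thu16}. The closest general result is due to Park \cite{Par22}, who proved that a hyperbolic postcritically finite rational map is crochet if and only if its Julia set has Ahlfors regular conformal dimension $1$. His proof estimates the growth rate of the energies of $\phi^n$ as $n\to\infty$. This rate does not depend on the spine, and it does not tell us whether any spine works for $n=1$.

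The starting point for Conjecture \ref{conj:main} is that a crochet map has an invariant graph $Z\supset P$ on which it has zero entropy \cite{DHS22}. The dual graph of $Z$ is a natural candidate for $G$, but there are two difficulties. First, $Z$ has vertices outside $P$, and some of them are repelling periodic points, so that its dual graph has too many faces to be a spine. Removing these vertices carelessly creates entropy. Second, each recurrent edge of $Z$ contributes the value $1$ to the energy, no matter how the lengths are chosen. The slack needed to go below $1$ comes from the expansion of $f$, and it may take many pullbacks to appear.

We overcome both difficulties, and the argument applies to the whole family of conformal energies of \cite{Thu19}. For $q\in(1,\infty)$, set
\begin{equation}\label{eq:Embq}
\Emb_q(\psi)=\esssup_{y\in G}\sum_{x\in\psi^{-1}(y)}|\psi'(x)|^{q-1},
\end{equation}
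so that $\Emb_2=\Emb$. The following is our main result.

\begin{thm}\label{thm:main}
Every crochet map has a spine $G$ such that, for each $q\in(1,\infty)$, the edges of $G$ can be given lengths for which $\Emb_q[\phi]<1$. In particular, Conjecture \ref{conj:main} is true.
\end{thm}

Here $G$ is an ordinary spine of $\Chat\setminus P$ if the map is hyperbolic, and an orbigraph spine otherwise. No additional points are marked. The formal treatment of orbigraphs is deferred in \cite{Thu20}, and we give the definition that we use in \S\ref{sec:spines}. The lengths are given by an explicit recursion; see \eqref{eq:recursion}.

\subsection{A characterization of crochet maps}
Pilgrim and D.~Thurston \cite{PT25} showed that the energies $\Emb_q$ control the conformal dimension of the Julia set. Together with the theorem of Park, this gives a converse to Theorem \ref{thm:main}.

\begin{cor}\label{cor:char}
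For a hyperbolic postcritically finite rational map $f$, the following are equivalent.
\begin{enumerate}
\item The map $f$ is crochet.
\item There is one spine which, for each $q>1$, admits lengths with $\Emb_q[\phi]<1$.
\item For each $q>1$ there is an elastic spine with $\Emb_q[\phi]<1$.
\end{enumerate}
\end{cor}

\subsection{Overview of the paper}
Section \ref{sec:prelim} collects definitions and quoted results. The main tool there is D.~Thurston's duality theorem, which reduces a bound for the energy to an inequality for the number of times that curves cross edges.

In Section \ref{sec:graphs} we prepare the invariant graph. We sort its edges into levels, and we show that every recurrent edge is attached to a finite set $X$ of repelling periodic points. We also pull the graph back until each passage through $X$ can be replaced by a detour around faces. In this way all the iteration is carried out before the spine is chosen.

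In Section \ref{sec:construction} we replace each point of $X$ by a family of concentric circles, one for each level. We then contract a spanning forest that is adapted to the levels and contains no arc of these circles. The spine is the dual of the resulting graph. The circles preserve the periodic structure at $X$ exactly, while the forest removes all vertices outside $P$. The outcome is the three crossing inequalities of Proposition \ref{prop:crossings}.

In Section \ref{sec:proof} we choose the lengths and finish the proof. The idea of using widely separated lengths on the strata of a graph of zero entropy appears in \cite{Par22}. The way in which we combine paths in series and in parallel is modeled on Kahn's domination of weighted arc diagrams \cite{Kah06}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and embedded in $\Chat$, and loops and multiple edges are allowed. A \emph{face} is a component of the complement. The faces of a connected graph are open disks. A \emph{corner} at a vertex is the sector between two consecutive half-edges, and it belongs to a unique face.

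\subsection{Rational maps}
Let $f$ be a postcritically finite rational map of degree at least $2$ with nonempty Fatou set, and let $P$ be its postcritical set. Write $P=P_F\cup P_J$, where $P_F$ lies in the Fatou set and $P_J$ in the Julia set. The points of $P_F$ are called \emph{roots}. Every periodic point of $f$ is either repelling or a superattracting root, and $f$ is hyperbolic if and only if $P_J=\emptyset$.

The next lemma is a standard consequence of the expansion of the orbifold metric; see \cite[\S19]{Mil06}.

\begin{lem}\label{lem:shrink}
If $\beta:[0,1]\to\Chat\setminus P_F$ is a path, then the maximal spherical diameter of a lift of $\beta$ under $f^n$ tends to $0$ as $n\to\infty$.
\end{lem}

We use the crochet property only through the following theorem. Its conclusion is taken as the definition in \cite{Par22}.

\begin{thm}[\cite{DHS22}]\label{thm:DHS}
If $f$ is a crochet map, then there exists a connected graph $Z\supset P$ such that $f(Z)\subset Z$ and $f|Z$ has zero topological entropy.
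\end{thm}

\subsection{Spines}\label{sec:spines}
A \emph{spine} for $f$ is a connected graph $G\subset\Chat\setminus P_F$ that has the points of $P_J$ among its vertices, and each face of which contains exactly one root. Given lengths $\alpha(e)>0$ for the edges of $G$, each edge of $G_1=f^{-1}(G)$ receives the length of its image.

Let $G^+$ be obtained from $G$ by removing a small disk about each point of $P_J$ and adding the boundary circle. Then $G^+$ is a deformation retract of $\Chat\setminus P$. Set $G_1^+=f^{-1}(G^+)$, and let $\phi^+:G_1^+\to G^+$ be the restriction of the retraction. The edges on the added circles and on their preimages are called \emph{circle edges}. We identify the remaining edges of $G^+$ and $G_1^+$ with the edges of $G$ and $G_1$. Let $\kappa:G^+\to G$ and $\kappa_1:G_1^+\to G_1$ be the maps that collapse the circles.

\begin{definition}\label{def:energy}
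A piecewise linear map $\psi:G_1\to G$ \emph{represents} $\phi$ if $\psi\circ\kappa_1=\kappa\circ\psi^+$ for some map $\psi^+$ homotopic to $\phi^+$. We denote by $\Emb_q[\phi]$ the infimum of $\Emb_q(\psi)$ over all such $\psi$.
\end{definition}

If $P_J=\emptyset$, then $G^+=G$ and these are the usual notions. Otherwise $G$ is an orbigraph with cone points $P_J$, whose orders are those of the orbifold of $f$. Passing from $G^+$ to the orbigraph only adds relations to the fundamental group. Hence the maps in Definition \ref{def:energy} lie in the orbigraph homotopy class of $\phi$, and our upper bounds apply to that class as well.

\subsection{Curves}
A \emph{multicurve} on a graph is a finite collection of closed edge paths with positive weights. It is \emph{reduced} if none of the paths backtracks. For a multicurve $c$ and an edge $a$, let $n_c(a)$ be the weighted number of times that $c$ runs over $a$. If the graph has lengths $\alpha$ and $s>1$, set
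\[ \EL_s(c)=\sum_a\alpha(a)\,n_c(a)^s. \]
We write $\EL_s[c]$ for the value of $\EL_s$ on the reduced multicurve homotopic to $c$.

The following is one direction of D.~Thurston's duality between energies and stretch factors. For $q=2$ it is contained in \cite[Theorem 1]{Thu19}, and the general case is in \cite[Appendix A]{Thu19}. The energy $E^q_q$ of that paper equals $\Emb_q^{1/q}$.

\begin{thm}[\cite{Thu19}]\label{thm:duality}
Let $\chi:H_1\to H$ be a map between graphs with positive edge lengths, let $q\in(1,\infty)$, and let $s=q/(q-1)$. Suppose that $\EL_s[\chi\circ c]\leq\theta\,\EL_s(c)$ for every reduced multicurve $c$ on $H_1$. Then the infimum of $\Emb_q$ over the piecewise linear maps homotopic to $\chi$ is at most $\theta^{q-1}$.
\end{thm}

A path is \emph{proper} if its endpoints are roots and it is otherwise disjoint from $P$. Homotopies of proper paths are always through proper paths. Given a spine $G$, a reduced multicurve $c$ on $G_1^+$, and an edge $e$ of $G^+$, denote by $\nu_c(e)$ the weighted number of times that the reduced form of $\phi^+\circ c$ runs over $e$.

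\begin{lem}\label{lem:intersection}
Let $\g$ be a proper path that crosses $G^+$ exactly once, in the edge $e$. Let $\beta$ be a proper path that is homotopic to $\g$ and meets $G_1^+$ in finitely many transverse crossings, in the edges $a_1,\dots,a_k$ listed with multiplicity. Then
\[ \nu_c(e)\leq n_c(a_1)+\dots+n_c(a_k). \]
\end{lem}

\begin{proof}
We may assume that $c$ is a single curve of weight $1$ and that it is not null-homotopic in $\Chat\setminus P$. In the universal cover of $\Chat\setminus P$, the graph $G^+$ lifts to a tree. The lifts of $e$ correspond bijectively to the lifts of $\g$ and, by way of the homotopy, to the lifts of $\beta$.

Let $\tilde c$ be a lift of $c$, and let $g$ be the deck transformation which corresponds to one circuit of it. The axis of $g$ in the tree contains $\nu_c(e)$ orbits of lifts of $e$ under $\langle g\rangle$. The lift of $\g$ through such an edge crosses the axis exactly once. Intersection numbers modulo $2$ do not change under the lifted homotopies, so the corresponding lift of $\beta$ crosses $\tilde c$. Different orbits give different crossings of $\beta$ with $c$, and the total number of these crossings is $n_c(a_1)+\dots+n_c(a_k)$.
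\end{proof}

\section{Invariant graphs of zero entropy}\label{sec:graphs}

Fix a crochet map $f$ for this section and the next. We first put the graph of Theorem \ref{thm:DHS} in a normal form.

\begin{prop}\label{prop:graph}
There exist a connected graph $Z$ with vertex set $V\supset P$, a union of repelling cycles $X\subset V$, and subgraphs
\[ P_F=Z_0\subset Z_1\subset\dots\subset Z_m=Z \]
with the following properties. Here the \emph{level} of an edge is the least $j$ such that the edge lies in $Z_j$, and a \emph{leg} is an edge with an end in $X$.
\begin{enumerate}[(i)]
\item We have $f(V)\subset V$, and $f$ maps each edge onto an edge path in $Z$.
\item Each leg has one end outside $X$, called its \emph{outer end}. There is a level preserving permutation $\l\mapsto\l^+$ of the legs with the following property. If $\l$ has level $j$, then its outer end lies in $Z_{j-1}$, and $f(\l)$ consists of $\l^+$, traversed away from $X$, followed by a possibly trivial path in $Z_{j-1}$.
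\item If $\e$ is an edge of level $j$ and is not a leg, then $f(\e)\subset Z_{j-1}$.
\item Every vertex of $Z_j$ outside $X$ is joined to a root by a path in $Z_j\setminus X$.
\item No face of $Z$ has two distinct corners at points of $X$.
\end{enumerate}
\end{prop}

\subsection{Recurrent edges}
Call $(Z,V)$ a \emph{Markov pair} if $Z$ is as in Theorem \ref{thm:DHS}, and $V$ is a vertex set for $Z$ which satisfies $f(V)\subset V$ and contains $P$ and all critical points on $Z$. Then $f$ is locally injective on each open edge, and it maps each edge onto an edge path.

Given a Markov pair, draw an arrow $\e\to\e'$ for each time that $f(\e)$ runs over $\e'$. Directed walks of length $p$ from $\e$ to itself correspond to subarcs of $\e$ that $f^p$ maps homeomorphically onto $\e$. Two such subarcs would form a horseshoe and force positive entropy \cite{LM93}. Hence the directed cycles are pairwise disjoint. An edge is \emph{recurrent} if it lies on one of them. We say that $\e'$ is \emph{below} $\e$ if there is a directed walk from $\e$ to $\e'$, but none from $\e'$ to $\e$.

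Let $\e$ be a recurrent edge on a cycle of length $p$, and parametrize it by $[0,1]$. Inverting $f^{2p}$ on the subarc that it maps onto $\e$, we obtain a strictly increasing continuous map $g_\e:[0,1]\to[0,1]$. For each $k$, the map $g_\e^k$ is the only inverse branch of $f^{2pk}$ that takes $\e$ into itself.

\begin{lem}\label{lem:Markov}
There exists a Markov pair $(Z,V)$ such that $V$ contains all periodic points of $f$ on $Z$.
\end{lem}

\begin{proof}
Start with the graph of Theorem \ref{thm:DHS} and declare the points of $P$ to be vertices. Repeatedly delete an edge that ends at a leaf outside $P$. What remains is the largest connected subgraph $Z$ that contains $P$ and has all its leaves in $P$. A point of $f(Z)\setminus P$ is the image of a point of $Z$ that is neither critical nor a leaf. Thus $Z\cup f(Z)$ has no leaves outside $P$ either, and $f(Z)\subset Z$.

Let $V$ consist of $P$, the critical points on $Z$, and the points of valence at least $3$. A noncritical point of valence at least $3$ is mapped to a point of valence at least $3$, so $(Z,V)$ is a Markov pair.

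If an open edge $\e$ contains a periodic point, then $\e$ is recurrent and the point is fixed by an iterate of $g_\e$. Since $g_\e$ is increasing, the point is fixed by $g_\e$, and hence by $f^{2p}$. Therefore $Z$ contains only finitely many periodic points, and we add them to $V$.
\end{proof}

For a pair as in Lemma \ref{lem:Markov}, let $X$ be the set of repelling periodic points on $Z$. The map $f$ permutes $X$ and is an orientation preserving local homeomorphism at each point of $X$. It acts injectively on the finite set of half-edges at $X$. Consequently, it permutes these half-edges and preserves their cyclic order at each point.

\begin{lem}\label{lem:legs}
Let $(Z,V)$ be as in Lemma \ref{lem:Markov}.
\begin{enumerate}[(i)]
\item An edge is recurrent if and only if it is a leg, and no edge has both ends in $X$.
\item There is a permutation $\l\mapsto\l^+$ of the legs such that $f(\l)$ consists of $\l^+$, traversed away from $X$, followed by edges below $\l$.
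\item The outer end of a leg $\l$ is joined to a root by a possibly trivial path that avoids $X$ and consists of edges below $\l$.
\end{enumerate}
\end{lem}

\begin{proof}
To show (i), note first that each half-edge at $X$ is periodic. Therefore a leg $\l$ is recurrent, and $g_\l$ fixes every end of $\l$ that lies in $X$. Near such an end, $g_\l$ agrees with the local inverse of an iterate of $f$ at a repelling fixed point. So this end attracts the nearby points of $\l$ under $g_\l$.

Now let $\e$ be any recurrent edge. Since $V$ contains all periodic points, $g_\e$ has no fixed point in $(0,1)$. Hence all points of $(0,1)$ converge under $g_\e$ to one and the same end. In particular, the two ends cannot both lie in $X$. The limiting end is a periodic point of $f$ to which a nonconstant backward orbit converges. It is therefore not superattracting, and it lies in $X$.

For (ii), let $\l^+$ be the first edge of $f(\l)$. It lies on the same directed cycle as $\l$. Since the cycles are disjoint, $\l\to\l^+$ is the only arrow from $\l$ from which one can return to $\l$. Thus all other edges of $f(\l)$ are below $\l$.

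We show (iii) by induction on the relation of being below. Let $y$ be the outer end of $\l$. Choose a multiple $k$ of the period of $\l$ for which $f^k(y)$ is periodic. By (ii), $f^k(\l)$ consists of $\l$ followed by a path $\omega$ from $y$ to $f^k(y)$, all edges of which are below $\l$. If $\omega$ avoids $X$, then $f^k(y)$ is a root and we are done. Otherwise $\omega$ first reaches $X$ along a leg $\l'$ below $\l$. We stop $\omega$ at the outer end of $\l'$ and continue along the path given by the induction hypothesis.
\end{proof}

\subsection{Separating the corners}
If $(Z,V)$ is as in Lemma \ref{lem:Markov}, then so is $(f^{-n}(Z),f^{-n}(V))$ for every $n\geq1$. Indeed, $f^{-n}(Z)$ is connected because $Z$ is connected and contains the critical values of $f^n$. Moreover, $f^n$ maps it into $Z$, so the entropy and the periodic points do not change. Since $f$ is a local homeomorphism at $X$ and permutes the half-edges there, the two graphs also have the same half-edges and the same corners at $X$.

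\begin{lem}\label{lem:corners}
If $n$ is large enough, then no face of $f^{-n}(Z)$ has two distinct corners at points of $X$.
\end{lem}

\begin{proof}
Say that a path \emph{connects} two corners of $Z$ if it leaves from the first, arrives in the second, and is otherwise disjoint from $Z$. Each point of $X$ has a neighborhood in which its corners are separated from each other by $Z$. Hence there exists $\rho>0$ such that any path connecting two distinct corners at $X$ has diameter at least $\rho$. For each pair of distinct corners at $X$ that belong to one face of $Z$, fix a path that connects them. These finitely many paths avoid $P_F$. By Lemma \ref{lem:shrink}, for large $n$ all their lifts under $f^n$ have diameter less than $\rho$.

Suppose that, for such an $n$, a face $\Omega$ of $f^{-n}(Z)$ has two distinct corners at $X$. The faces of $Z$ are disks without critical values of $f^n$, so $f^n$ maps $\Omega$ homeomorphically onto one of them. It takes the two corners to distinct corners at $X$. The path fixed for the image corners lifts to a path in $\Omega$ that connects the original corners. This lift has diameter less than $\rho$, which is a contradiction.
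\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
By Lemmas \ref{lem:Markov} and \ref{lem:corners}, we may fix a pair $(Z,V)$ as in Lemma \ref{lem:Markov} that satisfies (i) and (v).

Choose a function $h$ from the edges to $\{1,\dots,m\}$ which is constant on each directed cycle and satisfies $h(\e')<h(\e)$ whenever $\e'$ is below $\e$. Let $Y_j$ be the union of $P_F$ and the edges with $h\leq j$. Define $Z_j$ to be the union of those components of $Y_j$ that contain a root. Then $Z_0=P_F$, and $Z_m=Z$ since $Z$ is connected.

To show (ii), let $\l$ be a leg with $h(\l)=j$. By Lemma \ref{lem:legs}(iii), its outer end lies in $Z_{j-1}$. Hence $\l$ has level $j$, and the same statements hold for $\l^+$. The rest of $f(\l)$ is a path in $Y_{j-1}$ that starts at the outer end of $\l^+$. It therefore lies in $Z_{j-1}$.

To show (iv), follow a path in $Z_j$ from the given vertex toward a root. If the path meets $X$, then it first does so along a leg $\l\subset Z_j$. In that case we stop at the outer end of $\l$ and continue along the path of Lemma \ref{lem:legs}(iii), which lies in $Z_j\setminus X$.

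To show (iii), use (iv) to join $\e$ to a root by a path $\omega\subset Z_j\setminus X$. None of the edges of $\e\cup\omega$ is a leg, so none is recurrent. Hence $f(\e\cup\omega)\subset Y_{j-1}$. This image is connected and contains a root, so it lies in $Z_{j-1}$.
\end{proof}

\section{Construction of the spine}\label{sec:construction}

The next proposition contains all the topological information needed for Theorem \ref{thm:main}.

\begin{prop}\label{prop:crossings}
There exist a spine $G$, a constant $K\geq1$, an assignment of a level in $\{1,\dots,m\}$ to each edge of $G$, a set of edges of $G$ called \emph{tight}, and an injective map $e\mapsto e^\circ$ from the tight edges to the edges of $G_1$, with the following properties. Give each edge of $G_1$ the level of its image, and call it \emph{ordinary} if it is not of the form $e^\circ$. For a reduced multicurve $c$ on $G_1^+$, set
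\[ N_j(c)=\sum\{n_c(a): a\text{ is an ordinary edge of $G_1$ of level at most }j\}. \]
Let $e$ be an edge of $G$ of level $j$.
\begin{enumerate}[(i)]
\item If $e$ is not tight, then $\nu_c(e)\leq KN_{j-1}(c)$.
\item If $e$ is tight, then $e^\circ$ has level $j$ and $\nu_c(e)\leq n_c(e^\circ)+KN_{j-1}(c)$.
\item If $e$ is tight, then also $\nu_c(e)\leq KN_m(c)$.
\end{enumerate}
\end{prop}

The first two inequalities reflect the vanishing of the entropy. The third one reflects expansion, and it is what makes the energy strictly less than $1$. For the rest of this section, $Z$, $V$, $X$, and $Z_j$ are as in Proposition \ref{prop:graph}.

\subsection{Blowing up the vertices}
Choose small disjoint closed disks $\Delta_v$ about the vertices $v\in V$, with topological polar coordinates in which $Z\cap\Delta_v$ is a union of radii. Let $j(v)$ be the least level of an edge at $v$. We construct a connected graph $\Zhat\subset\Chat\setminus V$, and we assign levels to its edges.

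If $v\notin X$, then we remove the interior of $\Delta_v$ from $Z$ and add the circle $C_v=\partial\Delta_v$. The arcs of $C_v$ get level $0$ if $v$ is a root, and level $j(v)$ otherwise.

If $x\in X$, then we draw concentric circles $C_{x,j}\subset\Delta_x$ for $j(x)\leq j\leq m$, with radius increasing in $j$. From each leg of level $i$ at $x$, we remove the part inside $C_{x,i}$. Thus $C_{x,j}$ meets exactly those legs at $x$ that lie in $Z_j$, and these legs cut it into arcs. We call the arcs \emph{rims} and give them level $j$.

All remaining edges of $\Zhat$ are pieces of edges of $Z$, and they keep their levels.

Let $\sigma\subset C_{x,j}$ be the rim that runs counterclockwise from the leg $\l$ to the leg $\mu$, where possibly $\l=\mu$. The permutation of the legs preserves levels and cyclic orders. Hence there is a rim $\sigma^+\subset C_{f(x),j}$ that runs counterclockwise from $\l^+$ to $\mu^+$. The component of $f^{-1}(\Delta_{f(x)})$ containing $x$ is mapped homeomorphically onto $\Delta_{f(x)}$. We denote by $\sigma^\circ$ the lift of $\sigma^+$ to this component. The map $\sigma\mapsto\sigma^\circ$ is injective.

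\subsection{The forest and its dual graph}
Let $W_j$ be the subgraph of $\Zhat$ formed by the edges of level at most $j$ that are not rims. By Proposition \ref{prop:graph}(ii),(iv), every component of $W_j$ contains a root circle. We can therefore choose subgraphs
\[ F_0\subset F_1\subset\dots\subset F_m=F,\qquad F_j\subset W_j, \]
such that $F_j$ contains all vertices of $W_j$, and each component of $F_j$ consists of exactly one root circle with trees attached. Indeed, $F_0=W_0$, and $F_j$ is obtained from $F_{j-1}$ by adding, one at a time, edges of $W_j$ that reach a new vertex.

By construction, $F$ contains no rim. In $W_m$ each leg is a path that is attached to the rest of the graph only at its outer end. Hence every piece of a leg belongs to $F$.

Define $G$ to be the graph that has one vertex in each face of $\Zhat$ other than the disks about the roots, and one edge crossing each edge of $\Zhat$ that is not in $F$. If a face contains a point of $P_J$, then we take this point as its vertex. An edge of $G$ has the level of the edge that it crosses, and it is \emph{tight} if it crosses a rim. If $e$ crosses the rim $\sigma$, then $e^\circ$ is the edge of $G_1$ that crosses $\sigma^\circ$. It has the same level as $e$. We take the circles of $G^+$ so small that they are disjoint from $\Zhat$.

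\begin{lem}\label{lem:spine}
The graph $G$ is a spine.
\end{lem}

\begin{proof}
Collapse each component of $F$, together with the disk bounded by its root circle, to a point. The quotient is a sphere. The image of $\Zhat$ is a connected graph with one vertex for each root, and $G$ is its dual graph. Hence $G$ is connected, and each face of $G$ contains exactly one root.
\end{proof}

\subsection{Routes}
Take a nontrivial edge path in $Z$ from a root to a root, and replace each passage through a vertex $v$ by a path in $\Delta_v\setminus\{v\}$. We call the resulting proper path a \emph{route}, and we call each inserted path a \emph{turn} at $v$. The route \emph{lies in} $Z_j$ if its edges do, and it \emph{avoids} $X$ if it has no turn at a point of $X$. A route that avoids $X$ uses no legs.

Let $e$ be an edge of $G$ of level $j$, and let $\sigma$ be the edge of $\Zhat$ that it crosses. Join each endpoint of $\sigma$ to a root circle by the shortest path in $F_j$, and continue radially to the root. Together with $\sigma$, this gives a route $\g_e$ in $Z_j$ which crosses $G^+$ exactly once, in $e$. If $e$ is not tight, then $\g_e$ avoids $X$. If $e$ is tight, then $\g_e$ has exactly one turn at $X$, namely $\sigma$.

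\begin{lem}\label{lem:detour}
If $e$ is tight, then $\g_e$ is homotopic to a route that avoids $X$.
\end{lem}

\begin{proof}
Let $\sigma\subset C_{x,j}$ be the rim crossed by $e$. Orient $\g_e$ so that it runs counterclockwise along $\sigma$. Let $\l_0,\l_1,\dots,\l_k$ be the legs of $Z$ at $x$, of any level, that this turn passes in order. Thus $\g_e$ arrives along $\l_0$ and leaves along $\l_k$. At each intermediate leg, insert an excursion to its outer end and back. This writes the part of $\g_e$ from $\l_0$ to $\l_k$ as a product of paths $\omega_1,\dots,\omega_k$, where $\omega_i$ comes in along $\l_{i-1}$, turns through one corner at $x$, and goes out along $\l_i$.

Let $\Omega_i$ be the face of $Z$ that contains this corner. It is a disk disjoint from $V$, and $\omega_i$ is part of its boundary walk. Hence $\omega_i$ is homotopic in $\Chat\setminus V$ to the complementary part of the boundary walk, with all turns taken inside $\Omega_i$. By Proposition \ref{prop:graph}(v), this part has no turn at $X$. Replacing each $\omega_i$ by it gives the required route.
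\end{proof}

\begin{lem}\label{lem:lifting}
Let $1\leq j\leq m$.
\begin{enumerate}[(i)]
\item A route in $Z_j$ that avoids $X$ is homotopic to a proper path that crosses $G_1^+$ only in ordinary edges of $G_1$ of level less than $j$.
\item If $e$ is a tight edge of level $j$, then $\g_e$ is homotopic to a proper path that crosses $e^\circ$ once, and otherwise crosses $G_1^+$ only in ordinary edges of $G_1$ of level less than $j$.
\end{enumerate}
In both cases the crossings are transverse and finite in number.
\end{lem}

\begin{proof}
Let $\g$ be the route in question. Make its turns very small, and insert a small turn around each point of $f^{-1}(V)\setminus V$ that lies on it. These points are not in $P$, so the homotopy class of $\g$ does not change. Now $f\circ\g$ is a route, and each of its turns is the image of a turn of $\g$.

We push each turn of $f\circ\g$ onto a circle of $\Zhat$ by a homotopy in $\Chat\setminus V$. At a vertex $v\notin X$ we use $C_v$. At a point $x\in X$ we may use any circle $C_{x,i}$ that meets the two legs adjacent to the turn. Since $V$ contains the critical values and $P\subset f^{-1}(V)$, this homotopy lifts to a homotopy of proper paths from $\g$ to a path $\beta$. Apart from its two ends, which are disjoint from $G_1^+$, the path $\beta$ lies in $f^{-1}(\Zhat)$. It crosses $G_1^+$ exactly when it runs along a lift of an edge of $\Zhat$ that is not in $F$.

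Observe that a turn of $f\circ\g$ at $x\in X$ lifts to the component of $f^{-1}(\Delta_x)$ that contains the point around which $\g$ turns. Therefore, $\beta$ can run along an edge of the form $\sigma^\circ$ only where $\g$ turns at a point of $X$.

To show (i), note that $\g$ uses no legs. By Proposition \ref{prop:graph}(iii), the route $f\circ\g$ lies in $Z_{j-1}$. All of its turns can thus be pushed onto circles of level less than $j$. By the observation, every edge crossed by $\beta$ is ordinary.

To show (ii), let $\sigma\subset C_{x,j}$ be the rim crossed by $e$, and let $\l,\mu$ be the legs at its endpoints. These are the only legs used by $\g_e$. By Proposition \ref{prop:graph}(ii),(iii), the route $f\circ\g_e$ consists of a possibly trivial path in $Z_{j-1}$, the leg $\l^+$, a turn at $f(x)$, the leg $\mu^+$, and another possibly trivial path in $Z_{j-1}$. We push the turn at $f(x)$ onto $C_{f(x),j}$. There it becomes the rim $\sigma^+$, and its lift is $\sigma^\circ$. This accounts for one crossing of $e^\circ$.

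The pieces of $\l^+$ and $\mu^+$ belong to $F$, so they produce no crossings. The outer ends of these legs are vertices of $Z_{j-1}$ outside $X$, so the circles about them have level less than $j$. The remaining edges and turns are treated as in (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crossings}]
For each edge $e$ of $G$, apply Lemma \ref{lem:lifting} to $\g_e$. For each tight edge, also apply Lemma \ref{lem:lifting}(i), with $j=m$, to the route given by Lemma \ref{lem:detour}. We obtain finitely many paths, none of which depends on $c$. Let $K\geq1$ be a bound for the number of their crossings with $G_1^+$. The three inequalities now follow from Lemma \ref{lem:intersection}.
\end{proof}

\begin{rem}
The graph $G$ may have leaves outside $P_J$. The edges ending at such leaves can be deleted one after the other, since no reduced curve runs over them or over their lifts.
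\end{rem}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:char}}\label{sec:proof}

\subsection{The choice of lengths}
We first prove the version of Theorem \ref{thm:main} for curves.

\begin{thm}\label{thm:curves}
Let $G$ be the spine of Proposition \ref{prop:crossings}, and let $s>1$. There exist $\theta\in(0,1)$ and lengths $\alpha(e)\geq1$, each depending only on $s$ and on the level of $e$, such that every reduced multicurve $c$ on $G_1^+$ satisfies
\[ \sum_{e}\alpha(e)\,\nu_c(e)^s\leq\theta\sum_{a}\alpha(a)\,n_c(a)^s. \]
Here $e$ ranges over the edges of $G$, and $a$ over the edges of $G_1$.
\end{thm}

\begin{proof}
Let $A$ be the number of edges of $G_1$, and set
\[ L=(KA)^s\qquad\text{and}\qquad \d=\frac{1}{2LA}. \]
Define $\alpha_m=1$ and, for $j=m,m-1,\dots,1$,
\begin{equation}\label{eq:recursion}
t_j=\frac{\d}{2s\alpha_j},\qquad \alpha_{j-1}=\d^{-1}t_j^{1-s}\alpha_j.
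\end{equation}
Then $0<t_j<1$ and $\alpha_{j-1}\geq\d^{-1}\alpha_j$. We give every edge of level $j$ the length $\alpha_j$.

Fix $c$ and omit it from the notation. Write
\[ \sum_a\alpha(a)\,n(a)^s=\E^\circ+\E', \]
where $\E'$ is the sum over the ordinary edges. An ordinary edge $a$ of level at most $j$ satisfies $\alpha_jn(a)^s\leq\E'$. Hence
\begin{equation}\label{eq:N}
(KN_j)^s\leq L\E'/\alpha_j\qquad\text{for }0\leq j\leq m.
\end{equation}
Let $e$ be an edge of $G$ of level $j$. We consider two cases.

\emph{Case 1.} Suppose that $e$ is not tight. By Proposition \ref{prop:crossings}(i) and \eqref{eq:N},
\begin{equation}\label{eq:loose}
(\alpha_j+\d/2)\,\nu(e)^s\leq2\alpha_j\frac{L\E'}{\alpha_{j-1}}\leq2\d L\E'.
\end{equation}

\emph{Case 2.} Suppose that $e$ is tight. For $u,v\geq0$ and $0<t<1$, convexity gives
\[ (1-t)^{s-1}(u+v)^s\leq u^s+t^{1-s}v^s. \]
Moreover, $\alpha_j(1-t_j)^{s-1}\geq\alpha_j(1-st_j)=\alpha_j-\d/2$. Thus Proposition \ref{prop:crossings}(ii), \eqref{eq:recursion}, and \eqref{eq:N} yield
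\[ (\alpha_j-\d/2)\,\nu(e)^s\leq\alpha_jn(e^\circ)^s+\alpha_jt_j^{1-s}\frac{L\E'}{\alpha_{j-1}}=\alpha_jn(e^\circ)^s+\d L\E'. \]
On the other hand, Proposition \ref{prop:crossings}(iii) and \eqref{eq:N} give $\d\,\nu(e)^s\leq\d L\E'$. Adding the two inequalities, we get
\begin{equation}\label{eq:tight}
(\alpha_j+\d/2)\,\nu(e)^s\leq\alpha_jn(e^\circ)^s+2\d L\E'.
\end{equation}

The graph $G$ has at most $A$ edges, the edges $e^\circ$ are distinct, and $e^\circ$ has the same length as $e$. Summing \eqref{eq:loose} and \eqref{eq:tight}, we obtain
\[ \sum_e(\alpha(e)+\d/2)\,\nu(e)^s\leq\E^\circ+2\d LA\E'=\E^\circ+\E'. \]
Since $\alpha(e)\leq\alpha_1$ for all $e$, the theorem holds with $\theta=(1+\d/(2\alpha_1))^{-1}$.
\end{proof}

\subsection{From curves to maps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be the spine of Proposition \ref{prop:crossings}. Fix $q\in(1,\infty)$, set $s=q/(q-1)$, and take the lengths and the constant $\theta$ from Theorem \ref{thm:curves}.

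\emph{Case 1.} Suppose that $P_J=\emptyset$. Then $G^+=G$, and Theorem \ref{thm:curves} says that $\EL_s[\phi\circ c]\leq\theta\,\EL_s(c)$ for every reduced multicurve $c$ on $G_1$. By Theorem \ref{thm:duality}, we have $\Emb_q[\phi]\leq\theta^{q-1}<1$.

\emph{Case 2.} Suppose that $P_J\neq\emptyset$. For a small $\eta>0$, give the circle edges of $G^+$ length $\eta^2$ and the circle edges of $G_1^+$ length $\eta$. All other edges keep their lengths. The implicit constants below do not depend on $\eta$ or on the multicurve.

Fix a map homotopic to $\phi^+$ that sends edges to edge paths. It shows that each circle edge $b$ of $G^+$ satisfies $\nu_c(b)=O(\max_an_c(a))$, where $a$ ranges over all edges of $G_1^+$. Since $\eta\,n_c(a)^s\leq\EL_s(c)$, the circle edges contribute $O(\eta)\EL_s(c)$ to $\EL_s[\phi^+\circ c]$. By Theorem \ref{thm:curves},
\[ \EL_s[\phi^+\circ c]\leq(\theta+O(\eta))\EL_s(c). \]
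Fix $\theta'\in(\theta^{q-1},1)$. For all small $\eta$, Theorem \ref{thm:duality} provides a piecewise linear map $\psi_\eta:G_1^+\to G^+$, homotopic to $\phi^+$, with $\Emb_q(\psi_\eta)\leq\theta'$. In particular, $\psi_\eta$ is $1$-Lipschitz.

It remains to modify $\psi_\eta$ so that it descends to a map from $G_1$ to $G$. Let $C$ be the circle of $G_1^+$ about a point $y\in f^{-1}(P_J)$. The loop $\psi_\eta|C$ has length $O(\eta)$. If $y\notin P$, then this loop is null-homotopic. We lift it to the universal cover of $G^+$ and contract it along geodesics to one of its points. If $y\in P$, then $y\in P_J$ and the loop is homotopic to the circle of $G^+$ about $y$. A lift of the loop then meets the line that covers this circle and is invariant under the same deck transformation. We project the lift onto that line along geodesics.

In either case the new map on $C$ becomes constant after composition with $\kappa$. During the homotopy, the image of each vertex of $C$ moves along a geodesic of length $O(\eta)$, which we call its \emph{track}. For small $\eta$, a track passes at most twice over any point that is not on a circle of $G^+$.

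We now extend these homotopies over the other edges of $G_1^+$. At each end of an edge that lies on a circle, we use a segment of length $\sqrt\eta$ to run through the corresponding track at constant speed. This speed is $O(\sqrt\eta)$. On the rest of the edge we run through the old image, with the old speed multiplied by $1+O(\sqrt\eta)$. The resulting map $\psi^+$ is homotopic to $\phi^+$, and $\kappa\circ\psi^+$ is constant on every circle of $G_1^+$. It therefore induces a map $\psi:G_1\to G$ that represents $\phi$. Since the number of tracks does not depend on $\eta$,
\[ \Emb_q(\psi)\leq(1+O(\sqrt\eta))\,\theta'+O(\eta^{(q-1)/2}). \]
The right-hand side is less than $1$ when $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
By Theorem \ref{thm:main}, (1) implies (2), and clearly (2) implies (3). Suppose that (3) holds, and fix $q>1$. Energies are submultiplicative under composition, so the growth rate $\lim_{n\to\infty}\Emb_q[\phi^n]^{1/n}$ is less than $1$. By \cite[Theorem 1]{PT25}, this implies that the Ahlfors regular conformal dimension of the Julia set of $f$ is at most $q$. The Julia set is a nondegenerate continuum and $q>1$ is arbitrary, so this dimension equals $1$. By the theorem of Park \cite{Par22} quoted in the introduction, $f$ is a crochet map.
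\end{proof}

\end{document}
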